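\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\E}{E}
\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}

\title{Optimal Mixture Selection, in the Worst Case and on Every Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In mixture selection one maximizes $g(Ax)$ over the simplex, for an $n\times m$ matrix $A$ with bounded entries. Cheng et al.\ (FOCS 2015) showed that if $g$ is $c$-Lipschitz and $\beta$-noise stable, then $m^{O((c/\eps)^2\log(\beta/\eps))}$ evaluations of $g$ suffice for additive error $\eps$.

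We improve this theorem in two ways. We determine the optimal exponent, up to an absolute constant, as a function of all five parameters $n,m,\beta,c,\eps$, and attain it with a deterministic algorithm. We also give an algorithm which, on every individual matrix, makes at most a constant times the number of evaluations that any algorithm needs on that matrix for error $0.99\eps$. Its remaining work is polynomial in a cover number of the matrix.

We then show that a better bound has to take $n$ or $A$ into account when $m$ is large. The optimal exponent of $m$ is $(2+o(1))(c/\eps)^2\ln(\beta/\eps)$, including the leading constant. Under the Exponential Time Hypothesis, an exponent of order $\eps^{-2}\log(1/\eps)$ is needed even for one explicit function, so there is no efficient PTAS.
\end{abstract}

\section{Introduction}

Many design problems in game theory ask for a probability distribution whose quality depends only on a list of expectations. Cheng, Cheung, Dughmi, Emamjomeh-Zadeh, Han, and Teng~\cite{CCD} abstracted them as \emph{mixture selection}: for $g:[-1,1]^n\to[-1,1]$ and $A\in[-1,1]^{n\times m}$, maximize $g(Ax)$ over the simplex $\Delta_m$. Their main theorem concerns functions that are $c$-Lipschitz in $L^\infty$ and \emph{$\beta$-stable}. Stability means that corrupting each input with probability at most $\alpha$, with arbitrary correlations, costs at most $\alpha\beta$ in expectation. For such $g$ they find an additive $\eps$-approximation in time
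\begin{equation}\label{eq:old}
n\cdot m^{O((c/\eps)^2\log(\beta/\eps))}\cdot T,
\end{equation}
where $T$ is the cost of one evaluation of $g$. This gave approximation schemes for lottery design and for several signaling problems.

The algorithm behind \eqref{eq:old} tries every sufficiently sparse $x$, from a list that does not depend on $A$. The accompanying hardness result excludes only a fully polynomial scheme. This paper determines how many evaluations are needed. Our benchmark $Q_\eps(A)$ is the least number of evaluations with which a randomized algorithm can find an $\eps$-approximation for every $\beta$-stable, $c$-Lipschitz $g$. That algorithm may be tailored to $A$ and may use unlimited computation.

\subsection*{Our Results}

First, we settle the worst case for all parameter values. Define
\begin{equation}\label{eq:H}
H=\max_{1\le k\le\min\{m,n\}} k\,\ln\left(1+\frac{c^2}{\eps^2}\min\left\{1,\ \frac{\ln(em/k)\cdot\ln\min\{en/k,\ \beta/\eps\}}{k}\right\}\right),
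\end{equation}
where $k$ is an integer. We give a deterministic algorithm with runtime $e^{O(H)}(\poly(n,m)+T)$, and prove that $\max_A Q_\eps(A)=e^{\Theta(H)}$. Since $H\le(c/\eps)^2\ln(em)\ln(\beta/\eps)$, our exponent is never of larger order than that of \eqref{eq:old}. It can be smaller by an unbounded factor. For example, let $\beta=c=1$. With $n=\eps^{-2}\ln m$ rows we obtain $m^{O(1/\eps^2)}$, whereas both \eqref{eq:old} and a grid search give $m^{O(\log(1/\eps)/\eps^2)}$. With $n=m=\eps^{-2}$ we obtain $2^{O(n)}$, whereas \eqref{eq:old} gives $2^{O(n\log^2n)}$.

Second, we go beyond the worst case. We characterize $Q_\eps(A)$ for each matrix by a fractional covering problem, and give a single algorithm which makes $O(Q_{0.99\eps}(A))$ evaluations on every $A$. Its other work is polynomial in $n$, $m$, and the smaller of $e^H$ and an $L^\infty$ cover number of $A$.

Third, we show that the exponent in \eqref{eq:old} cannot be lowered as a function of $\beta,c,\eps$ alone. For large $m$ and small $\eps$, the worst-case number of evaluations is
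\[
m^{(2+o(1))(c/\eps)^2\ln(\beta/\eps)}.
\]
This is unconditional, but treats $g$ as a black box. We therefore also construct one polynomial-time computable, $1$-stable, $1$-Lipschitz function for which the Exponential Time Hypothesis (ETH) excludes runtime $f(\eps)(nm)^{o(\eps^{-2}\log(1/\eps))}$ for every $f$.

We leave one question open. On an individual matrix we match the optimal number of \emph{evaluations}, but we do not know whether the total \emph{runtime} can always be made polynomial in $n$, $m$, and that number. We prove this, at the cost of a logarithmic factor in $\eps$, for the class of all $c$-Lipschitz functions.

\subsection*{Additional Discussion of Related Work}

Sparsification by sampling is due to Maurey~\cite{Pis}, and was applied to equilibria by Lipton, Markakis, and Mehta~\cite{LMM}. Later work extends it to further persuasion problems~\cite{Xu,CCG} and to families of polynomials~\cite{BCCF}. Reis and Rothvoss~\cite{RR} use discrepancy to reduce the $L^\infty$ error of an $s$-term average to $O(\sqrt{\log(2n/s)/s})$. Enumerating these averages does not give our bound: in the first example above it gives $m^{O(\log\log m/\eps^2)}$.

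With $\beta$ removed, \eqref{eq:H} has the shape of the classical entropy estimates of Carl and of Carl and Pajor~\cite{Car,CP}, and we claim no novelty for the mere existence of $L^\infty$ covers of that size. Alon et al.~\cite{ALSV,ALS} developed covers of the convex hull of the columns as an algorithmic tool, and we borrow their device of solving one linear program per cell. Dadush~\cite{Dad} constructs nets of general convex bodies in time $2^{O(n)}$ times the optimal size. For convex hulls in $L^\infty$, Section~\ref{sec:prune} avoids this exponential overhead, using a pruning step similar to the list trimming of subset-sum approximation schemes.

Diakonikolas, Kane, and Manurangsi~\cite{DKM} prove an inverse-quadratic exponent for learning halfspaces with an $L^\infty$ margin, under Gap-ETH. Their reduction uses inverse-polynomial error rates, which correspond to unbounded $\beta$. Golowich~\cite{Gol} proves nearly tight conditional bounds for Nash equilibria and free games, where no stability is assumed. His reduction uses a small set of sign vectors whose hull contains a large cube, and Lemma~\ref{lem:gadget}(a) is a statement of the same kind; see also~\cite{MPR}. Hiding a bump in a flat function is the standard source of lower bounds in Lipschitz optimization~\cite{NY}.

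\section{Framework}\label{sec:framework}

We use the definitions of~\cite{CCD}. Write $t'\approx_R t$ if $t$ and $t'$ agree outside $R\subseteq[n]$. A random set $R$ is \emph{$\alpha$-light} if $\Pr[i\in R]\le\alpha$ for all $i$. A function $g:[-1,1]^n\to[-1,1]$ is \emph{$\beta$-stable} if
\[
\E\left[\min\{g(t'):t'\approx_R t\}\right]\ge g(t)-\alpha\beta
\]
for every $t$, every $\alpha\in(0,1]$, and every $\alpha$-light $R$. We call $g$ \emph{admissible} if it is $\beta$-stable and $c$-Lipschitz in $L^\infty$. A vector in $\Delta_m$ is \emph{$s$-uniform} if its entries are multiples of $1/s$.

Throughout, $m\ge2$ and $0<\eps\le\kappa\min\{1,\beta,c\}$ for a small absolute constant $\kappa$. We abbreviate
\[
\delta=\eps/c,\qquad \alpha=\eps/\beta,\qquad \ell=\ln(1/\alpha),\qquad K=\{Ax:x\in\Delta_m\}.
\]
The \emph{cover number} $\N(A,\gamma)$ is the least number of $L^\infty$ balls of radius $\gamma$ that cover $K$.

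Algorithms store a preimage $x$ with each point of $K$, and we suppress polynomial dependence on bit lengths. Randomized algorithms must succeed with probability $2/3$. In the definition of $Q_\eps(A)$, the algorithm may evaluate $g$ adaptively anywhere in the cube. It must evaluate $g$ at the point of $K$ that it outputs, which costs at most one more evaluation. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $H$ be as in \eqref{eq:H}, and let $L=\ln(c/\eps)+\ln\ln(\beta/\eps)$. Mixture selection for admissible functions has the following properties, with absolute implied constants.
\begin{enumerate}
\item It has a deterministic $\eps$-approximation algorithm with runtime $e^{O(H)}(\poly(n,m)+T)$.
\item The maximum of $Q_\eps(A)$ over $A\in[-1,1]^{n\times m}$ is $e^{\Theta(H)}$.
\item It has a randomized $\eps$-approximation algorithm whose runtime on each $A$ is
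\[
\poly\big(n,\,m,\,\min\{e^H,\ \N(A,\kappa\delta/L)\}\big)+O(Q_{0.99\eps}(A))\cdot T.
\]
\end{enumerate}
\end{theorem}

\subsection*{Stability as a Distance}

We begin by merging the two hypotheses on $g$ into one. For $w\in\Delta_n$, let $w(R)=\sum_{i\in R}w_i$ and
\[
d_w(t,y)=\min_{\theta\ge0}\Big(c\theta+\beta\,w(\{i:|t_i-y_i|>\theta\})\Big).
\]
This is a version of the Ky Fan metric for convergence in probability. Adding thresholds shows that it satisfies the triangle inequality. The minimum is attained at $0$ or at one of the numbers $|t_i-y_i|$, so $d_w(t,y)$ is concave and continuous in $w$. Moreover $d_w(t,y)\le c\|t-y\|_\infty$, and $d_w(t,y)\le\beta w(R)$ if $y\approx_R t$.

\begin{lemma}\label{lem:dual}
A function $g:[-1,1]^n\to[-1,1]$ is admissible if and only if for every $t$ there is $w\in\Delta_n$ such that $g(y)\ge g(t)-d_w(t,y)$ for all $y$.
\end{lemma}
\begin{proof}
The two upper bounds on $d_w$ show that the condition implies Lipschitz continuity and stability.

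Conversely, fix $t$ and put $\phi(R)=g(t)-\min\{g(t'):t'\approx_R t\}$. By LP duality, with $R$ ranging over nonempty sets,
\[
\min\Big\{\sum_iu_i:\ u\ge0,\ u(R)\ge\phi(R)\ \forall R\Big\}
=\max\Big\{\sum_Rz_R\phi(R):\ z\ge0,\ \sum_{R\ni i}z_R\le1\ \forall i\Big\}.
\]
A feasible $z$ has total mass at most $n$. Placing the remaining mass on $\emptyset$ therefore turns $z/n$ into a $(1/n)$-light distribution. Stability bounds the right side by $\beta$, so some $w\in\Delta_n$ has $\phi(R)\le\beta w(R)$ for all $R$.

Given $y$ and $\theta$, let $R=\{i:|t_i-y_i|>\theta\}$, and let $t'$ agree with $y$ on $R$ and with $t$ elsewhere. Then $g(y)\ge g(t')-c\theta\ge g(t)-\beta w(R)-c\theta$.
\end{proof}

In particular, a function into $[-1,1]$ that is $1$-Lipschitz for some $d_w$ is admissible. It also follows directly from the definitions that a pointwise supremum of admissible functions is admissible.

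An algorithm does not know the weights at the optimum, so it must do well for all $w$ at once. Randomization makes this possible.

\begin{lemma}\label{lem:minimax}
Let $t$ be a point of the cube, and let $\mathcal P$ be a compact convex set of distributions on a finite subset $F$ of the cube. Suppose that for each $w$ some $P\in\mathcal P$ has $\E_{y\sim P}d_w(t,y)\le\gamma$. Then a single $P\in\mathcal P$ satisfies
\begin{equation}\label{eq:allw}
\E_{y\sim P}d_w(t,y)\le\gamma\qquad\text{for all }w\in\Delta_n.
\end{equation}
Moreover, \eqref{eq:allw} can be expressed by a linear system of size $\poly(n,|F|)$.
\end{lemma}
\begin{proof}
The expectation is linear in $P$ and concave in $w$, so the first claim is the minimax theorem. For the second, let the minimizing player also choose the threshold. By minimax again, \eqref{eq:allw} holds exactly when $P$ is the marginal of a distribution on pairs $(y,\theta)$, with $\theta\in\{0,|t_1-y_1|,\dots,|t_n-y_n|\}$, such that $c\E[\theta]+\beta\Pr[|t_i-y_i|>\theta]\le\gamma$ for every $i$.
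\end{proof}

\subsection*{Nets and the Number of Evaluations}

\begin{definition}
Let $B_w(t,\eps)=\{y:d_w(t,y)\le\eps\}$. An \emph{$\eps$-net} is a finite set $F\subseteq K$ which meets $B_w(t,\eps)$ for all $t\in K$ and $w\in\Delta_n$. A \emph{fractional $\eps$-net} is a finitely supported nonnegative measure $\nu$ on $K$ which gives each of these balls mass at least $1$. We write $\tau_\eps(A)$ for the infimum of the total mass $|\nu|$ of a fractional $\eps$-net.
\end{definition}

By Lemma~\ref{lem:dual}, applied at a maximizer of $g$ on $K$, one of these balls contains only points of value at least the optimum minus $\eps$. The best point of an $\eps$-net is thus an $\eps$-approximation. For a fractional $\eps$-net $\nu$, the same holds for the best of $\lceil2|\nu|\rceil$ samples from $\nu/|\nu|$, with probability at least $1-e^{-2}$. Hence $Q_\eps(A)=O(\tau_\eps(A))$.

For the converse we hide a bump at an unknown point. The difficulty is that a query outside $K$ might test many hiding places at once. We prevent this by making the function rise with the distance from $K$.

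\begin{theorem}\label{thm:char}
For every $A$ and $0<\eta\le1$, we have $Q_\eps(A)\ge\frac\eta6\,\tau_{(1+\eta)\eps}(A)$.
\end{theorem}
\begin{proof}
Put $\gamma=\eta\eps/4$ and $\eps_1=\eps+2\gamma$. Fix any $\gamma$-net $F$, which exists by compactness, and define
\[
\psi(z)=\max_w\min_{y\in F}d_w(z,y),\qquad
g_0=\min\{\psi,\eps_1\},\qquad
g_{t,w}=\max\{g_0,\ \eps_1-d_w(t,\cdot)\}
\]
for $t\in K$ and $w\in\Delta_n$. The functions $g_0$ and $g_{t,w}$ are admissible by the remarks following Lemma~\ref{lem:dual}. On $K$ we have $g_0\le\gamma$, and the maximum of $g_{t,w}$ is $\eps_1$. Lemma~\ref{lem:minimax} gives, for each $z$ in the cube, a distribution $P_z$ on $F$ with $\E_{y\sim P_z}d_w(z,y)\le\psi(z)$ for all $w$.

Say that $z$ \emph{reveals} $(t,w)$ if $g_{t,w}(z)\ne g_0(z)$. In that case $\psi(z)+d_w(t,z)<\eps_1$, so $\E_{y\sim P_z}d_w(t,y)<(1+\eta/2)\eps$. Markov's inequality gives
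\[
P_z\big(B_w(t,(1+\eta)\eps)\big)\ge\eta/4.
\]

Take an algorithm making $Q_\eps(A)$ evaluations. A correct output for $g_{t,w}$ lies in $K$ and has value at least $2\gamma$, so it reveals $(t,w)$. With the same random choices, the runs on $g_0$ and on $g_{t,w}$ make the same queries up to and including the first revealing one. Hence, for each $(t,w)$, the run on $g_0$ makes a revealing query with probability at least $2/3$.

Let $\nu$ be the expected sum of $P_z$ over the queries $z$ of the run on $g_0$. Then $|\nu|\le Q_\eps(A)$, and $(6/\eta)\nu$ is a fractional $(1+\eta)\eps$-net.
\end{proof}

Taking $\eta=1$ and using disjoint balls of radius $2\eps$ gives a packing bound.

\begin{corollary}\label{cor:pack}
If, for some $w$, the points of $X\subseteq K$ have pairwise $d_w$-distance greater than $4\eps$, then $Q_\eps(A)\ge|X|/6$.
\end{corollary}

\section{Constructing Nets}

Let $\tilde x$ be the empirical distribution of $s$ independent samples from $x\in\Delta_m$. By Hoeffding's inequality, each row $A_i$ satisfies
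\begin{equation}\label{eq:hoeff}
\Pr[|A_i(x-\tilde x)|\ge\theta]\le2e^{-s\theta^2/2}.
\end{equation}
If $s\ge8\ln(4/\alpha)/\delta^2$, the threshold $\theta=\delta/2$ gives $\E d_w(Ax,A\tilde x)\le\eps$ for every $w$. The images of the $s$-uniform vectors then form an $\eps$-net. This is the argument of~\cite{CCD} in our notation. We give two other constructions.

\subsection{Sampling and Repair}

The first construction takes too few samples to preserve every coordinate, and then guesses the errors. Put $\gamma=\delta/2$. The \emph{cell} with center $u\in\R^n$ is the polytope $\{x\in\Delta_m:\|Ax-u\|_\infty\le\gamma\}$. Given cells that cover $\Delta_m$, we find a point in each nonempty cell by linear programming. Every point of $K$ is within $L^\infty$ distance $\delta$ of the image of one of these points, so the images form an $\eps$-net.

\begin{lemma}\label{lem:repair}
Suppose that $r\ge n\cdot\min\{1/(\gamma\sqrt s),\ 2/(e^{s\gamma^2/2}-1)\}$. Then $\Delta_m$ is covered by the cells with centers $A\tilde x+\gamma z$, where $\tilde x$ is $s$-uniform, $z\in\Z^n$, and $\|z\|_1\le r$.
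\end{lemma}
\begin{proof}
Given $x$, sample $\tilde x$, and obtain $z$ by rounding each entry of $A(x-\tilde x)/\gamma$ toward zero. Then $x$ lies in the cell with center $A\tilde x+\gamma z$. The variance of $A_i\tilde x$ is at most $1/s$, so $\E|z_i|\le1/(\gamma\sqrt s)$. By \eqref{eq:hoeff}, also
\[
\E|z_i|\le\sum_{j\ge1}2e^{-sj^2\gamma^2/2}\le2/(e^{s\gamma^2/2}-1).
\]
Some outcome therefore has $\|z\|_1\le r$.
\end{proof}

There are at most $\binom{m+s}{s}$ choices of $\tilde x$, and at most $\binom{2n+\lfloor r\rfloor}{2n}$ choices of $z$. We will use the bound $\ln\binom{u+v}{v}\le v\ln(e+eu/v)$, whose right side increases with $v$, and the same bound with $u$ and $v$ exchanged. For $k\le\min\{m,n\}$ put
\[
a_k=\ln\frac{em}{k},\quad b_k=\min\Big\{\ln\frac{en}{k},\,\ell\Big\},\quad
\rho_k^2=\min\Big\{1,\frac{a_kb_k}{k}\Big\},\quad H_k=k\ln\Big(1+\frac{\rho_k^2}{\delta^2}\Big).
\]
Then $H=\max_kH_k$. Note that $a_k,b_k\ge1$ and $\rho_1=1$. Since $\ln(1+Cu)\le C\ln(1+u)$ for $C\ge1$, changing $\eps$ by a constant factor changes $H$ by at most a constant factor.

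\begin{theorem}\label{thm:repair}
An $\eps$-net of size $e^{O(H)}$ can be computed in time $e^{O(H)}\poly(n,m)$.
\end{theorem}
\begin{proof}
Let $k$ be the least index with $\rho_k\le\delta$, or $k=\min\{m,n\}$ if there is none. In the first case $k\ge2$ and $H_{k-1}\ge(k-1)\ln2$. In the second, $H_k\ge k\ln2$. So it suffices to enumerate $e^{O(k+H_k)}$ points or cells. We drop the subscript $k$ from $a,b,\rho$.

\emph{Case 1: $\rho\le\delta$.} Take $s=\lceil32b/\delta^2\rceil\le33k/a$. The logarithm of the number of $s$-uniform vectors is at most $(33k/a)\ln(e+ae^a)=O(k)$. If $b=\ell$, then $s\ge8\ln(4/\alpha)/\delta^2$ and their images already form a net. Otherwise $n=ke^{b-1}$. Since $s\gamma^2/2\ge4b$ and $2n/(e^{4b}-1)\le k/b$, Lemma~\ref{lem:repair} applies with $r=k/b$. The logarithm of the number of vectors $z$ is at most $(k/b)\ln(e+2be^b)=O(k)$.

\emph{Case 2: $\delta<\rho<1$ and $k=m$.} Use the construction of Case 1, again with $s=\lceil32b/\delta^2\rceil$. Only the count of $s$-uniform vectors changes. Now $a=1$ and $s\le33m\rho^2/\delta^2$, so its logarithm is at most $m\ln(e+33e\rho^2/\delta^2)=O(H_k)$.

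\emph{Case 3: $\delta<\rho<1$ and $k=n$.} Here $b=1$ and $\rho^2=a/n$. Lemma~\ref{lem:repair} applies with $s=\lceil n/a\rceil\le2n/a$ and $r=2n\rho/\delta$. The logarithm of the number of cells is at most
\[
(2n/a)\ln(e+ae^a)+2n\ln(e+e\rho/\delta)=O(H_k).
\]

\emph{Case 4: $\rho=1$.} If $k=n$, use all centers in $\gamma\Z^n\cap[-1,1]^n$. If $k=m$, use as centers the images of the $\lceil m/\gamma\rceil$-uniform vectors; every $x$ is within $L^1$ distance $\gamma$ of such a vector. Either way, $(O(1)/\delta)^k=e^{O(H_k)}$ cells cover the simplex.
\end{proof}

This proves part 1 of Theorem~\ref{thm:main} and the upper bound in part 2.

\subsection{Averaging and Pruning}\label{sec:prune}

The second construction adapts to the matrix. An average of $s$ columns can be formed in $\log_2s$ rounds of taking midpoints. Discarding near-duplicates after each round keeps the list short, and the error grows only with the number of rounds.

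\begin{theorem}\label{thm:prune}
Let $J$ be the least integer with $2^{J-1}\ge32\ln(8/\alpha)/\delta^2$, so that $J=O(L)$, and let $M=\N(A,\delta/(4J))$. An $\eps$-net of size at most $M$ can be computed in time $JM^3\poly(n,m)$.
\end{theorem}
\begin{proof}
To \emph{prune} a finite subset of $K$, greedily select a maximal subset with pairwise $L^\infty$ distances greater than $\delta/(2J)$. A ball of radius $\delta/(4J)$ contains at most one selected point, so at most $M$ points are selected. Obtain $F_1$ by pruning the columns of $A$, and $F_{j+1}$ by pruning $\{(y+y')/2:y,y'\in F_j\}$. Computing $F_J$ takes the stated time.

We claim that every average of $2^{j-1}$ columns, with repetitions allowed, is within $L^\infty$ distance $j\delta/(2J)$ of $F_j$. This holds for $j=1$. For the inductive step, split an average of $2^j$ columns into two halves and approximate each in $F_j$. The midpoint of the approximations has error at most $j\delta/(2J)$, and pruning adds at most $\delta/(2J)$.

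By the choice of $J$, the averages of $2^{J-1}$ columns form an $\eps/2$-net. Moving each to its nearest point of $F_J$ costs at most $c\delta/2=\eps/2$ in every $d_w$. Thus $F_J$ is an $\eps$-net.
\end{proof}

\paragraph{Remarks}
Every function is $2n$-stable, so $\beta=2n$ describes the class of all $c$-Lipschitz functions. For this $\beta$ and uniform $w$, we have $d_w(t,y)\ge\min\{2,c\|t-y\|_\infty\}$. Applying Corollary~\ref{cor:pack} to a maximal subset of $K$ with pairwise $L^\infty$ distances above $4\delta$ gives $Q_\eps(A)\ge\N(A,4\delta)/6$. Consequently $M\le6Q_{\eps/(16J)}(A)$. For this class, then, the entire runtime is polynomial in $n$, $m$, and the number of evaluations needed for error $\eps/O(\log(c/\eps)+\log\log(n/\eps))$.

As an example for general $\beta$, suppose $A$ is entrywise within $\delta/(8J)$ of a matrix of rank $r$. The volume bound gives $M\le(O(J)/\delta)^r$, and the algorithm does not need to know or find the low-rank matrix.

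\section{Minimizing the Number of Evaluations}

A net may contain far more points than need to be evaluated. We now thin any sufficiently fine net by a linear program, which is solved before $g$ is consulted.

\begin{theorem}\label{thm:thin}
Let $0<\eta<1$ and $\gamma=\eta\eps/6$. Given a $\gamma$-net $F$, one can compute in time $\poly(n,|F|)$ a fractional $\eps$-net of mass at most $72\eta^{-2}Q_{(1-\eta)\eps}(A)$.
\end{theorem}
\begin{proof}
The variables are a nonnegative measure $\nu$ on $F$ and, for each $t\in F$, a distribution $P_t$ on $F$:
\[
\begin{array}{lll}
\text{minimize}&|\nu|\\
\text{subject to}&P_t(y)\le\nu(y)&\text{for all }t,y\in F,\\
&\E_{y\sim P_t}d_w(t,y)\le\eps-2\gamma&\text{for all }t\in F,\ w\in\Delta_n.
\end{array}
\]
By Lemma~\ref{lem:minimax} this is a linear program of polynomial size.

We first bound its value. Let $\nu^*$ be a fractional $(\eps-3\gamma)$-net. For each $z\in K$, Lemma~\ref{lem:minimax} gives a distribution $\pi_z$ on $F$ with $\E_{y\sim\pi_z}d_w(z,y)\le\gamma$ for all $w$. Set $\nu=\sum_z\nu^*(z)\pi_z$, so that $|\nu|=|\nu^*|$.

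Fix $t\in F$ and $w$. Draw $z$ from the normalized restriction of $\nu^*$ to $B_w(t,\eps-3\gamma)$, and then draw $y$ from $\pi_z$. The ball has mass at least $1$, so the law of $y$ is pointwise at most $\nu$. Also $\E d_w(t,y)\le\eps-2\gamma$. Lemma~\ref{lem:minimax}, with $\mathcal P=\{P:P\le\nu\}$, now supplies a feasible $P_t$. The value is therefore at most
\[
\tau_{(1-\eta/2)\eps}(A)\le\frac{12}{\eta}\,Q_{(1-\eta)\eps}(A),
\]
where we used Theorem~\ref{thm:char} and $(1+\eta/2)(1-\eta)\le1-\eta/2$.

Now take an optimal solution, any $t^*\in K$, and any $w$. Choose $t\in F$ with $d_w(t^*,t)\le\gamma$. Then $\E_{y\sim P_t}d_w(t^*,y)\le\eps-\gamma$. By Markov's inequality, $P_t$ gives $B_w(t^*,\eps)$ mass at least $\gamma/\eps=\eta/6$, and hence so does $\nu$. Thus $(6/\eta)\nu$ is a fractional $\eps$-net.
\end{proof}

To obtain part 3 of Theorem~\ref{thm:main}, set $\eta=0.01$. Run Theorems~\ref{thm:repair} and~\ref{thm:prune} in parallel with accuracy $\gamma$, and keep the net that is finished first. Apply Theorem~\ref{thm:thin}, sample from the resulting fractional net as in Section~\ref{sec:framework}, and output the best sample.

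\section{Hardness Results}

We prove the lower bound in Theorem~\ref{thm:main}, then find the leading constant for large $m$, and finally treat an explicit function. We use the theorem of Vapnik and Chervonenkis~\cite{VC} in the following form. For each $\xi>0$ there is a multiset of $O_\xi(N)$ vectors in $\{\pm1\}^N$ in which every Boolean combination of at most three halfspaces has frequency within $\xi$ of its probability under the uniform distribution.

\subsection{A Matching Bound for All Parameters}

For uniform $v\in\{\pm1\}^N$, the Paley--Zygmund inequality gives $\Pr[|v\cdot z|\ge\|z\|_2/2]\ge3/16$. Taking $\xi=1/16$, we get a sign matrix $W$ with $N$ columns and at most $C_0N$ rows, for an absolute constant $C_0$, with the following property: for every $z$, at least $1/8$ of the rows have $|W_iz|\ge\|z\|_2/2$. Let $G_{p,N}$ be the matrix with rows
\[
(\sigma_1W_i,\dots,\sigma_pW_i)\in\{\pm1\}^{pN},
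\]
one for each $i$ and each $\sigma\in\{\pm1\}^p$. We split vectors $z\in\R^{pN}$ into \emph{groups} $z^1,\dots,z^p\in\R^N$.

\begin{lemma}\label{lem:gadget}
The matrix $G=G_{p,N}$ has the following properties.
\begin{enumerate}
\item[(a)] The convex hull of its rows contains every $t$ with $\|t^j\|_2\le1/16$ for all $j$.
\item[(b)] If at least $p/8$ groups of $z$ have Euclidean norm at least $\zeta$, then at least a $2^{-p-7}$ fraction of the entries of $Gz$ are at least $p\zeta/256$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $i$, the best $\sigma$ gives the entry $\sum_j|W_iz^j|$ of $Gz$. Averaging over $i$, the largest entry of $Gz$ is at least $\frac1{16}\sum_j\|z^j\|_2$. For $t$ as in (a), this is at least $t\cdot z$. So no hyperplane separates $t$ from the rows.

For (b), count for each $i$ the groups with $|W_iz^j|\ge\zeta/2$. The count is at most $p$ and averages at least $p/64$. It is therefore at least $p/128$ for at least $1/128$ of the indices $i$. For each such $i$, take the best $\sigma$.
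\end{proof}

We use the transpose of $G$ when columns are plentiful, and $G$ itself when rows are. Put $C_1=\max\{C_0,4000\}$.

\begin{lemma}\label{lem:packing}
Let $p,h,q,M$ be positive integers with $M\ge2$ and $C_1M\sqrt h\,\delta\le1$. Suppose that either
\begin{enumerate}
\item[(a)] $phq\le n$, \ $C_12^phq\le m$, \ and $C_1q\alpha\le1$; or
\item[(b)] $2phq\le m$, \ $C_12^phq\le n$, \ and $C_12^p\alpha\le1$.
\end{enumerate}
Then some $n\times m$ matrix has $Q_\eps(A)\ge(qM)^{ph/8}/6$.
\end{lemma}
\begin{proof}
Consider words of length $ph$ over $[q]\times[M]$. A Hamming ball of radius $ph/4$ has at most $2^{0.82ph}(qM-1)^{ph/4}\le(qM)^{7ph/8}$ elements. Greedy selection thus gives at least $(qM)^{ph/8}$ words with pairwise distances at least $ph/4$.

Replace each symbol $(i,l)$ by the block $(l/M)e_i\in\R^q$. A word becomes a vector $u$ with $p$ groups of $h$ blocks each. Different blocks differ by at least $1/M$ in some coordinate. Let $G=G_{p,hq}$.

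In case (a), take $A=G^{\mathsf T}$. By Lemma~\ref{lem:gadget}(a), the points $u/(16\sqrt h)$ lie in $K$. Any two differ by at least $1/(16M\sqrt h)>4\delta$ in at least a $1/(4q)>4\alpha$ fraction of the coordinates.

In case (b), let $A$ be $G$ with a zero column appended. The points $Gu/(ph)$ lie in $K$, because $\|u\|_1\le ph$. For two of the words, at least $p/8$ groups contain at least $h/8$ differing blocks. Lemma~\ref{lem:gadget}(b) therefore applies to $(u-u')/(ph)$ with $\zeta=1/(3Mp\sqrt h)$. The two points differ by at least $1/(768M\sqrt h)>4\delta$ in at least a $2^{-p-7}>4\alpha$ fraction of the coordinates.

In both cases the pairwise $d_w$-distances exceed $4\eps$ for uniform $w$. Pad $A$ with repeated columns and with rows of weight zero, and apply Corollary~\ref{cor:pack}.
\end{proof}

\begin{theorem}\label{thm:lower}
Some $A\in[-1,1]^{n\times m}$ has $Q_\eps(A)\ge e^{\Omega(H)}$.
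\end{theorem}
\begin{proof}
We first locate the maximum in \eqref{eq:H}. For $j\le k$ we have $a_j\le a_k+\ln(k/j)\le(k/j)a_k$, and likewise for $b$. Hence
\begin{equation}\label{eq:reg}
\rho_k^2\le\rho_j^2\le(k/j)^3\rho_k^2.
\end{equation}
Let $k\le\min\{m,n\}$ be the largest index with $\rho_k\ge2C_1\delta$. It exists since $\rho_1=1$ and $\kappa$ is small. For $j\le k$, \eqref{eq:reg} gives $H_j\le H_k+3j\ln(k/j)\le H_k+3k$. For $j>k$,
\[
H_j\le a_{k+1}b_{k+1}/\delta^2=(k+1)\rho_{k+1}^2/\delta^2=O(k).
\]
Thus $H=O(H_k)$. If $k<\min\{m,n\}$, then \eqref{eq:reg} also gives $\rho_k=O(\delta)$, so $H=O(k)$.

Consider a matrix whose first row contains a $0$ and a $1$, and put all weight on that row. Corollary~\ref{cor:pack} gives $Q_\eps(A)\ge1/(30\delta)$. For small $\kappa$ this lets us ignore the factor $6$ in Lemma~\ref{lem:packing}. It also proves the theorem if $k<C_2:=12C_1$, since then $H_k=O(\ln(1/\delta))$.

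Assume now that $k\ge C_2$. Put $\mu=\min\{a_k,b_k\}$, $\lambda=\max\{a_k,b_k\}$, and
\[
s=\Big\lceil\frac{k}{C_2\mu}\Big\rceil,\quad p=\min\{\lceil\lambda/4\rceil,s\},\quad
h=\lfloor s/p\rfloor,\quad q=\lfloor e^{\mu/4}\rfloor,\quad M=\Big\lfloor\frac{\rho_k}{C_1\delta}\Big\rfloor.
\]
We check the hypotheses of Lemma~\ref{lem:packing}. We have $M\ge2$ and $s/2\le ph\le s\le2k/C_2$. If $h\ge2$, then $p\ge\lambda/4$ and $s\le2k/(C_2\mu)$, so $h\le k/(\lambda\mu)\le\rho_k^{-2}$. The bound $h\le\rho_k^{-2}$ also holds if $h=1$. Hence $C_1M\sqrt h\,\delta\le1$.

Since $2^p\le2e^{\lambda/4}$, we have
\[
2phq\le ke^{\mu-1}\qquad\text{and}\qquad C_12^phq\le ke^{\lambda/2}/3\le ke^{\lambda-1}.
\]
Recall that $m=ke^{a_k-1}$, $n\ge ke^{b_k-1}$, and $b_k\le\ell$. If $b_k\le a_k$, then $q\le\alpha^{-1/4}$ and hypothesis (a) holds. Otherwise $2^p\le2\alpha^{-1/4}$ and hypothesis (b) holds.

It follows that $\ln\max_AQ_\eps(A)=\Omega((k/\mu)\ln(qM))$. Since $qM\ge e^{\mu/4}$, this is $\Omega(k)$, which suffices when $k<\min\{m,n\}$. When $k=\min\{m,n\}$ we have $\mu=1$, and the bound is $\Omega(k\ln M)=\Omega(H_k)$.
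\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The Exact Exponent for Many Columns}

In this subsection $o(1)$ denotes a quantity, independent of $m$, which tends to zero with $\max\{\alpha,\delta\}$. Using the threshold $(1-1/\ell)\delta$ and failure probability $\alpha/\ell$ in \eqref{eq:hoeff}, the algorithm of~\cite{CCD} makes at most $m^{(2+o(1))\ell/\delta^2}$ evaluations. We show that the constant $2$ is optimal.

The proof lets the weights depend on the hidden point. Half of the weight forces a solution to lie almost entirely on a hidden set of columns. The other half forces it to use many of those columns.

\begin{theorem}\label{thm:sharp}
Fix $0<\eta<1$, and let $\alpha$ and $\delta$ be sufficiently small in terms of $\eta$. For all sufficiently large $m$, there is a sign matrix with $m$ columns and $O_{\alpha,\delta}(m)$ rows such that $Q_\eps(A)\ge m^{(2-\eta)\ell/\delta^2}$.
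\end{theorem}
\begin{proof}
Let $s=\lfloor(2-\eta)\ell/\delta^2\rfloor$ and $k=\lceil s/\delta\rceil$. We construct a matrix with $\tau_\eps(A)\ge(\delta m/k^2)^s$. The theorem follows by applying this at accuracy $(1+\eta)\eps$, using Theorem~\ref{thm:char}, and rescaling $\eta$.

Let the rows of $A$ be the multiset in $\{\pm1\}^m$ given by~\cite{VC} for $\xi=\alpha2^{-k-1}$. For a $k$-set $S\subseteq[m]$, let $x_S$ be the uniform distribution on $S$. Let $E_S$ be the set of sign vectors equal to $1$ on $S$, which is defined by a halfspace. Let $w_S$ be the average of the uniform distribution on all rows and the uniform distribution on the rows in $E_S$.

Suppose $y\in\Delta_m$ satisfies $d_{w_S}(Ax_S,Ay)\le\eps$, and put $u=y-x_S$. The rows with $|A_iu|>\delta$ have $w_S$-weight at most $\alpha$. By the choice of $\xi$, a uniform sign vector $v$ then satisfies
\begin{equation}\label{eq:tests}
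\Pr[|v\cdot u|>\delta]\le3\alpha,\qquad \Pr[|v\cdot u|>\delta\mid E_S]\le3\alpha.
\end{equation}
Since $\E[v\cdot u\mid E_S]=y(S)-1$ and $|v\cdot u|\le2$, the second inequality gives $y(S)\ge1-\delta-6\alpha$.

Let $I=\{j\in S:y_j\ge\delta/k\}$. We claim that $|I|\ge s$. Otherwise
\[
\sum_{j\in I}u_j\ge y(S)-\delta-s/k\ge1-3\delta-6\alpha.
\]
Tilt the distribution of $v$ so that the coordinates in $I$ have mean $\theta=\delta/(1-3\delta-6\alpha)$, keeping all coordinates independent. The tilted mean of $v\cdot u$ is at least $\delta$.

Under the tilted distribution, let $X$ be $v\cdot u$ minus its mean. A sign with mean $\theta$ has kurtosis $(1+3\theta^2)/(1-\theta^2)\le3$, so $\E X^4\le3(\E X^2)^2$. The H\"older and Cauchy--Schwarz inequalities give
\[
\sqrt{\E X^2/3}\le\E|X|=2\E\max\{X,0\}\le2\sqrt{\E X^2\cdot\Pr[X>0]}.
\]
Hence $v\cdot u>\delta$ with tilted probability at least $1/12$.

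The log-likelihood ratio $\Lambda=\sum_{j\in I}\ln(1+\theta v_j)$ has tilted mean at most $(1+o(1))s\theta^2/2$, and tilted variance $O(s\theta^2)=O(\ell)$. By Chebyshev's inequality, $\Lambda\le(1-\eta/2+o(1))\ell$ with tilted probability at least $23/24$. Returning to the uniform distribution,
\[
\Pr[v\cdot u>\delta]\ge\tfrac1{24}\,\alpha^{1-\eta/2+o(1)}>3\alpha.
\]
This contradicts \eqref{eq:tests} and proves the claim.

A fixed $y$ has at most $k/\delta$ coordinates of size at least $\delta/k$. A uniformly random $k$-set $S$ contains $s$ of them with probability at most $(k/\delta)^s(k/m)^s$. So each point of $K$ lies in at most a $(k^2/(\delta m))^s$ fraction of the balls $B_{w_S}(Ax_S,\eps)$. Averaging over $S$ gives the bound on $\tau_\eps(A)$.
\end{proof}

\subsection{ETH-Hardness for an Explicit Function}

ETH~\cite{IP} asserts that, for some $\sigma>0$, no deterministic algorithm decides 3-SAT on $r$ variables in time $O(2^{\sigma r})$. We place bumps at encodings of satisfying assignments. Error correction makes the resulting function easy to evaluate.

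\begin{theorem}\label{thm:eth}
There is a family of $1$-stable, $1$-Lipschitz functions $g_n:[-1,1]^n\to[0,1]$, computable in polynomial time, with the following property. Assuming ETH, mixture selection for this family has no deterministic $\eps$-approximation algorithm with runtime $f(\eps)(nm)^{o(\eps^{-2}\log(1/\eps))}$, for any function $f$.
\end{theorem}
\begin{proof}
We use binary codes of constant rate which can be encoded, and decoded from a constant fraction of errors, in polynomial time~\cite{Spi}. Let $\beta=c=1$, and let $\eps=2^{-j}$ for a sufficiently large integer $j$. Put $b=\lfloor j/2\rfloor$ and $q=2^b$.

Given an assignment $\omega$ to $r$ variables, split it into $b$ pieces of length $\lceil r/b\rceil$, padding with zeros, and encode each piece. Reading the $b$ codewords in parallel gives a word in $[q]^s$ with $s=O(\lceil r/b\rceil)$. Replace each symbol $i$ by the block $4\eps e_i\in\R^q$. Given a 3-CNF formula $\Phi$, write it with $O(r^3)$ bits and encode it as a $0/1$ vector. Let $t_{\omega,\Phi}$ be the concatenation of these two vectors, and let $w$ spread mass $1/2$ uniformly over each of the two parts. Define
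\[
g(t)=\max\Big\{0,\ \max_{(\omega,\Phi):\ \omega\text{ satisfies }\Phi}\big(2\eps-d_w(t,t_{\omega,\Phi})\big)\Big\}.
\]
This function is $1$-stable and $1$-Lipschitz. Add coordinates of weight zero to reach dimension $n=2^j(2Cr^3+1)$, for a large integer constant $C$. Then $n$ determines $j$ and $r$, and we let $g_n=g$. For all other $n$, let $g_n=0$.

To evaluate $g$, suppose that $d_w(t,t_{\omega,\Phi})<2\eps$. In each part, all but a $4\eps$ fraction of the entries of $t$ differ from those of $t_{\omega,\Phi}$ by less than $2\eps$. Comparing the entries with $2\eps$ therefore recovers all but a $4\eps q\le4\sqrt\eps$ fraction of the symbols of each codeword. Decoding then returns $(\omega,\Phi)$. So at most one pair contributes a positive term. We compute $g(t)$ by decoding, checking the assignment, and computing one distance.

Now fix $\Phi$. Let $h=(64\eps)^{-2}$ and $p=\lceil s/h\rceil$. The matrix $A$ begins with the first $sq$ rows of $G_{p,hq}^{\mathsf T}$. These are followed by constant rows spelling the encoding of $\Phi$, and then by zero rows. The matrix $W$ depends only on $\eps$, so for fixed $\eps$ it can be built into the reduction.

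A group of at most $h$ blocks has norm at most $4\eps\sqrt h=1/16$. By Lemma~\ref{lem:gadget}(a), $K$ contains $t_{\omega,\Phi}$ for every $\omega$. Also, the second part of every point of $K$ decodes to $\Phi$. The optimum is therefore $2\eps$ if $\Phi$ is satisfiable and $0$ otherwise, and an $\eps$-approximation distinguishes the two cases.

Finally,
\[
n=O_\eps(r^3),\qquad m\le C_02^phq=O_\eps(1)\cdot2^{O(r\eps^2/\log(1/\eps))}.
\]
Given any $\sigma>0$, the supposed algorithm with a sufficiently small fixed $\eps$ would decide 3-SAT in time $O(2^{\sigma r})$.
\end{proof}

\begin{thebibliography}{CCD{\etalchar{+}}15}
\providecommand{\etalchar}[1]{$^{#1}$}
\small

\bibitem[ALS14]{ALS} N. Alon, T. Lee, and A. Shraibman. The cover number of a matrix and its algorithmic applications. In \emph{APPROX/RANDOM}, pages 34--47, 2014.

\bibitem[ALSV13]{ALSV} N. Alon, T. Lee, A. Shraibman, and S. Vempala. The approximate rank of a matrix and its algorithmic applications. In \emph{STOC}, 2013.

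\bibitem[BCCF26]{BCCF} M. Bernasconi, M. Castiglioni, A. Celli, and G. Farina. A unifying framework for quasi-polynomial optimization of fixed-degree polynomials. arXiv:2607.25693, 2026.

\bibitem[Car85]{Car} B. Carl. Inequalities of Bernstein--Jackson-type and the degree of compactness of operators in Banach spaces. \emph{Ann. Inst. Fourier}, 35(3):79--118, 1985.

\bibitem[CP88]{CP} B. Carl and A. Pajor. Gelfand numbers of operators with values in a Hilbert space. \emph{Invent. Math.}, 94, 1988.

\bibitem[CCG20]{CCG} M. Castiglioni, A. Celli, and N. Gatti. Public Bayesian persuasion: being almost optimal and almost persuasive. arXiv:2002.05156, 2020.

\bibitem[CCD+15]{CCD} Y. Cheng, H. Y. Cheung, S. Dughmi, E. Emamjomeh-Zadeh, L. Han, and S.-H. Teng. Mixture selection, mechanism design, and signaling. In \emph{FOCS}, 2015. arXiv:1508.03679.

\bibitem[Dad13]{Dad} D. Dadush. A deterministic polynomial space construction for $\eps$-nets under any norm. arXiv:1311.6671, 2013.

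\bibitem[DKM20]{DKM} I. Diakonikolas, D. M. Kane, and P. Manurangsi. The complexity of adversarially robust proper learning of halfspaces with agnostic noise. arXiv:2007.15220, 2020.

\bibitem[Gol26]{Gol} N. Golowich. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136, 2026.

\bibitem[IP01]{IP} R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.}, 62(2), 2001.

\bibitem[LMM03]{LMM} R. J. Lipton, E. Markakis, and A. Mehta. Playing large games using simple strategies. In \emph{EC}, pages 36--41, 2003.

\bibitem[MPR05]{MPR} S. Mendelson, A. Pajor, and M. Rudelson. The geometry of random $\{-1,1\}$-polytopes. \emph{Discrete Comput. Geom.}, 34, 2005.

\bibitem[NY83]{NY} A. S. Nemirovsky and D. B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem[Pis81]{Pis} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--81.

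\bibitem[RR22]{RR} V. Reis and T. Rothvoss. Approximate Carath\'eodory bounds via discrepancy theory. arXiv:2207.03614, 2022.

\bibitem[Spi96]{Spi} D. A. Spielman. Linear-time encodable and decodable error-correcting codes. \emph{IEEE Trans. Inform. Theory}, 42(6), 1996.

\bibitem[VC71]{VC} V. N. Vapnik and A. Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16(2), 1971.

\bibitem[Xu19]{Xu} H. Xu. On the tractability of public persuasion with no externalities. arXiv:1906.07359, 2019.

\end{thebibliography}

\end{document}
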